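\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tr}{\triangleright}

\begin{document}

\title{The Wadge Hierarchy of Deterministic Tree Languages: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Murlak's theorem, which lists the Wadge degrees of deterministic tree languages and computes the degree of a given automaton. All but three degrees are represented by initial segments of one labelled well-founded order. Monotone maps then replace the games on canonical automata, and a single formula covers every strongly connected component.
\end{abstract}

\maketitle

\section{Introduction}

The Wadge hierarchy orders sets of infinite words or trees by continuous reducibility \cite{wadge}. For any class of automata one may ask which degrees are occupied, and whether the degree of an automaton can be computed. Wagner \cite{wagner} answered both questions for $\omega$-regular languages, whose hierarchy has height $\omega^\omega$.

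Deterministic tree automata reach much higher. Niwi\'nski and Walukiewicz \cite{gap} showed that their languages are either $\Pi^0_3$ or $\Pi^1_1$-complete. Murlak determined first their Borel classes \cite{borel} and then their Wadge degrees \cite{murlak}, which form an effective hierarchy of height $\omega^{\omega\cdot3}+3$. Later work has turned to weak alternating automata \cite{dm,dfm} and to the low degrees of arbitrary regular tree languages \cite{bcps}. The proof in \cite{murlak}, which takes up most of a 44-page paper, is the only one we know of. Here we give a simpler proof of the whole theorem.

We keep Murlak's plan: define canonical objects, prove closure properties, and argue by induction on strongly connected components. Our operations are variants of his. Replication, tokens, the patterns for the top degrees and the thresholds in Lemma~\ref{star} also come from \cite{murlak}. The simplification has three sources.

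First, the canonical objects are the initial segments of a single labelled order. They are compared by inclusion, and one diagonal argument gives all the strict inequalities. Describing Wadge degrees by labelled orders and monotone maps is a known method, developed by Selivanov \cite{sel07,sel21} and by Kihara and Montalb\'an \cite{km}. Calculating degrees by operations on sets goes back to Wadge and Duparc \cite{wadge,duparc}, and was applied to trees in \cite{dm,dfm}. Second, one Rounding Lemma, based on the natural sum of ordinals, governs both products and iteration. Third, all components obey the same formula, so the $(\iota,\kappa)$-replication of \cite{murlak}, its closure analysis and the theory of admittance are not needed.

Apart from textbook facts we use only the gap theorem of \cite{gap}, which the original proof also uses, and only to separate the two highest degrees. We do not rely on Wagner's theorem, on the results of \cite{borel}, or on determinacy.

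\section{Automata}

A \emph{tree} over a finite alphabet $\Sigma$ is a map $\{0,1\}^*\to\Sigma$. A \emph{deterministic automaton} $A$ has a finite set of states $Q$, an initial state $q_0$, a transition function $Q\times\Sigma\to Q\times Q$, and a rank in $\omega$ for each state. A tree has one run from each state. A path of the run is \emph{accepting} if the highest rank it sees infinitely often is even, and the run is accepting if all its paths are. Let $L_q$ be the set of trees accepted from $q$, and $L(A)=L_{q_0}$. We write $\top$ for a state of rank $0$ whose transitions all lead to $(\top,\top)$.

Emptiness is decidable \cite{rabin}. We may therefore assume that all states are reachable, that at most one state $\bot$, of rank $1$, has an empty language, and that in each transition both targets are $\bot$ or neither is.

An \emph{edge} $(p,\sigma,d)$ leads from $p$ to the target in direction $d$ of the transition on $\sigma$. Its \emph{twin} is $(p,\sigma,1-d)$. We give each edge the rank of its source, and from now on work with ranks of edges. A \emph{loop} is a nonempty closed walk avoiding $\bot$. It is a \emph{$j$-loop} if its highest rank is $j$, and it is accepting if $j$ is even. If a path avoids $\bot$, the edges it uses infinitely often form a loop. Hence ranks matter only through the set of accepting loops.

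A \emph{component} is a strongly connected component that contains a loop; its edges are those with both ends in it. An edge \emph{replicates} all states, loops and components reachable, in zero or more steps, from the target of its twin.

An \emph{index} is an interval of integers $H=[\iota,\kappa]$ with $\iota\in\{0,1\}$. Its \emph{width} is $\kappa-\iota\ge0$, and its \emph{dual} $\overline H$ is the other index of that width. We write $H\le H'$ if $H=H'$ or $H$ has smaller width. The next lemma is a form of the lifting of \cite{lifting}.

\begin{lem}\label{lift}
The ranks in a finite strongly connected graph with at least one edge can be changed effectively, preserving the set of accepting loops, so that they form an index $H$ and every edge of rank $i$ lies on a $j$-loop for each $j\in H$ with $j\ge i$.
\end{lem}

\begin{proof}
Let $\kappa$ be the highest rank. Suppose an edge $e$ of rank $i$ lies on no $j$-loop, where $i\le j\le\kappa$. Then $j<\kappa$, since some loop uses all edges. Let $F$ consist of the edges of those loops through $e$ that have no rank above $j$. All ranks in $F$ are below $j$.

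If $F$ is empty, every loop through $e$ has a rank above $j$, and we add $1$ to the rank of $e$. Otherwise we add $2$ to all ranks in $F$. Loops inside $F$ keep their parity. A loop with edges both in and outside $F$ has a rank above $j$, for otherwise it could be spliced with a loop through $e$ and would lie in $F$. So its highest rank does not change.

No rank ever exceeds $\kappa$, so this process stops. The ranks then form an interval, and we subtract a suitable even number.
\end{proof}

We assume that this has been done in every component $X$, and call the resulting index $H_X$. For every edge $e$ of rank $\min H_X$ there is a \emph{flower through $e$}: a family of $j$-loops $\lambda_j$, $j\in H_X$, all beginning with $e$.

\section{Topology}

A \emph{language} is a subset of a nonempty closed set $\Omega\subseteq\Delta^\omega$, with $\Delta$ countable; the space $\Omega$ is part of the data. Sets of trees are languages, since a tree can be read level by level. We write $L\le M$ if $L=f^{-1}(M)$ for a continuous map $f$ between the respective spaces, and derive $\equiv$ and $<$ as usual. A continuous map is the same as a procedure that reads its input letter by letter and writes an infinite output, possibly with pauses.

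For $H=[\iota,\kappa]$ let $P_H=P_{\iota,\kappa}\subseteq H^\omega$ be the set of sequences with even $\limsup$. Thus $P_{0,0}$ is the whole space and $P_{1,1}$ is empty. Shifting the letters shows that $H\le H'$ implies $P_H\le P_{H'}$, and that the complement of $P_H$ is equivalent to $P_{\overline H}$. It is classical that $P_{0,1}$ is $\Sigma^0_2$-complete, $P_{1,2}$ is $\Pi^0_2$-complete, and the countable Cartesian power $(P_{0,1})^\omega$ is $\Pi^0_3$-complete \cite[\S23]{kechris}.

\begin{thm}[Niwi\'nski, Walukiewicz \cite{gap}]\label{gapthm}
The language of a deterministic tree automaton is either in $\Pi^0_3$ or $\Pi^1_1$-complete. Both cases occur, and it is decidable which one holds.
\end{thm}

Cartesian products of languages are read coordinatewise, and $L^n$ denotes a Cartesian power. Put $\tau_i(m)=\min(2,\max(0,m-2i))$. This function is monotone, and its value is odd only for $m=2i+1$. So a bounded sequence has even $\limsup$ iff all its images under the $\tau_i$ do. In particular,
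\begin{equation}\label{clip}
P_{0,2n}\le (P_{0,2})^n .
\end{equation}

\begin{lem}\label{parity}
For indices $H,H'$ one can compute an index $H\wedge H'$, of width at most the sum of their widths, such that $P_H\times P_{H'}\equiv P_{H\wedge H'}$. Moreover, $P_{0,1}\times P_{1,2}\equiv P_{1,3}$, and each of $P_{0,1}$, $P_{1,2}$, $P_{1,3}$ is equivalent to its square.
\end{lem}

\begin{proof}
Construct a deterministic parity word automaton for $P_H\times P_{H'}$ (see \cite{thomas}). Finite prefixes do not affect membership, so we may restrict it to a reachable bottom component $X$. The sequence of ranks reduces the product to $P_{H_X}$, and a flower $\lambda_\iota,\dots,\lambda_\kappa$ gives the converse reduction. Let $u_j$ be the word read along $\lambda_\iota\cdots\lambda_j$. Then $u_j^\omega$ is accepted iff $j$ is even. Hence the coordinatewise maxima of the words $u_j$ form a strictly increasing chain in $H\times H'$, which bounds the width.

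The reductions between $P_{1,3}$ and $P_{0,1}\times P_{1,2}$ send the letters $1,2,3$ to $(0,1)$, $(0,2)$, $(1,2)$, and conversely $(0,i)$ to $i$ and $(1,i)$ to $3$. The last claim follows because $\Sigma^0_2$ and $\Pi^0_2$ are closed under finite intersections.
\end{proof}

\section{The Main Result}

Let $I=\{\alpha: 0<\alpha\le\omega^{\omega\cdot3}+2\}$ and
\[
J=\{n:0<n<\omega\}\cup\{\omega^{\omega\cdot2}\alpha_2+\omega^\omega\alpha_1+n:\ \alpha_2<\omega^\omega,\ 0<\alpha_1<\omega^\omega,\ n<\omega\}.
\]

\begin{thm}[Murlak \cite{murlak}]\label{main}
There are deterministic tree automata $C_\alpha$ for $\alpha\in I$ and $D_\alpha,E_\alpha$ for $\alpha\in J$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item If $\alpha<\beta$, the language of each automaton with subscript $\alpha$ is strictly below that of each automaton with subscript $\beta$. For $\alpha\in J$, the languages $L(C_\alpha)$ and $L(D_\alpha)$ are incomparable and strictly below $L(E_\alpha)$.
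\item For every deterministic tree automaton $A$, exactly one of these automata has a language Wadge equivalent to $L(A)$. Its letter and its subscript can be computed from $A$.
\end{enumerate}
\end{thm}

Ordinals are given in Cantor normal form. It follows that Wadge reducibility between deterministic tree languages is decidable, and that the hierarchy has height $\omega^{\omega\cdot3}+3$.

In Sect.~\ref{s:op} we introduce four operations and the labelled orders, called schemes, on which we calculate. We define and compare the canonical schemes (Sect.~\ref{s:can}), show that they are closed under the operations (Sect.~\ref{s:clo}), and realise them by automata (Sect.~\ref{s:aut}). Two patterns account for the three top degrees (Sect.~\ref{s:hard}). The language of an automaton without these patterns is expressed by the four operations (Sect.~\ref{s:comp}).

\section{Operations}\label{s:op}

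Besides the \emph{product} $L\times M$ we use the following operations.
\begin{itemize}
\item The countable \emph{join} $\bigsqcup_i L_i$ consists of the words $iw$ with $w\in L_i$. It is the least upper bound of the $L_i$.
\item For an index $H$ and $L\subseteq\Omega$, the language $H\tr L$ is the subset $P_H\cup H^*\#L$ of $H^\omega\cup H^*\#\Omega$. One plays in $P_H$, with the option of starting afresh in $L$.
\item The \emph{iteration} of $L$ is $L^\star=[1,1]\tr\bigsqcup_{n\ge1}L^n$.
\end{itemize}
All four operations are monotone with respect to $\le$. Up to $\equiv$, the product is associative and commutative and distributes over joins. Repeating a coordinate gives $L^n\le L^{n+1}$.

A \emph{scheme} is a nonempty countable well-founded partial order whose elements, called \emph{positions}, are labelled. The label $h(x)$ of $x$ is a subset of $\Delta_x^\omega$, with $\Delta_x$ finite, that is invariant under adding and deleting finite prefixes. ``Label $H$'' means label $P_H$. A \emph{play} is a sequence $(x_0,a_0)(x_1,a_1)\dots$ with $x_0\ge x_1\ge\cdots$ and $a_n\in\Delta_{x_n}$. The positions stabilise at some $x$, and the play is \emph{won} if the letters played at $x$ form a word in $h(x)$. We identify a scheme with the language of its won plays.

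A \emph{morphism} of schemes is a monotone map $f$ with $h(x)\le h(f(x))$ for all $x$.

\begin{lem}\label{morphism}
If there is a morphism $f\colon S\to T$, then $S\le T$.
\end{lem}

\begin{proof}
While the input stays at $x$, apply a reduction of $h(x)$ to $h(f(x))$ and play its output at $f(x)$. Start afresh whenever the input changes position. Only the last phase affects the outcome of either play.
\end{proof}

The operations can be carried out on schemes, directly from the definitions. The product $S\times T$ is the product order with labels $h(x)\times h(y)$. The scheme $H\tr S$ is $S$ with a new greatest position labelled $H$. A join is a disjoint union. More generally, a scheme that is a union of countably many downward closed sets is equivalent to their join, since the first position of a play selects a set containing the whole play.

\section{Canonical Schemes}\label{s:can}

A \emph{level} is an ordinal $0<\alpha<\omega^{\omega\cdot3}$. Its \emph{last term} is the least power of $\omega$ in its Cantor normal form. Put
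\[
\theta_0=1,\qquad \theta_{k+1}=\omega^{\omega+k},\qquad
\Gamma=\{\omega^{k+1},\ \omega^{\omega\cdot2+k}:k<\omega\}.
\]
Every last term is some $\theta_k$ or belongs to $\Gamma$. The levels outside $J$ are exactly the ordinals $\lambda+n$ with $n$ finite and the last term of $\lambda$ in $\Gamma$.

Define a scheme $N$ with one or two positions on each level.
\begin{itemize}
\item A level $\alpha\in J$ with last term $\theta_k$ has a position $c_\alpha$ labelled $[0,k]$ and a position $d_\alpha$ labelled $[1,k+1]$.
\item A level $\alpha=\lambda+n\notin J$ as above has one position $c_\alpha$, labelled $[1,1]$ for even $n$ and $[0,0]$ for odd $n$.
\end{itemize}
Let $x<y$ if $x$ is on a lower level than $y$. Note that no limit level carries the label $[0,0]$, that $c_{\mu+1}$ has the label $[0,0]$ whenever $\mu$ is zero or a limit, and that any two consecutive successor levels together carry both $[0,0]$ and $[1,1]$.

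Write $\dn x=\{y\in N:y\le x\}$. The \emph{canonical schemes} of level $\alpha$ are
\[
\sC_\alpha=\dn c_\alpha,\qquad \sD_\alpha=\dn d_\alpha,\qquad \sE_\alpha=\sC_\alpha\cup\sD_\alpha,
\]
the last two for $\alpha\in J$ only. All labels below level $\theta_k$ have width less than $k$, so Lemma~\ref{morphism} gives
\begin{equation}\label{flowers}
\sC_{\theta_k}\equiv P_{0,k},\qquad \sD_{\theta_k}\equiv P_{1,k+1}.
\end{equation}
Inclusion orders the canonical schemes as in Theorem~\ref{main}(1). It coincides with reducibility, by the usual diagonal argument for sets that allow a player to wait (cf.\ \cite{duparc}).

\begin{prop}\label{order}
For canonical $S$ and $T$, we have $S\le T$ iff $S\subseteq T$.
\end{prop}

\begin{proof}
An inclusion is a morphism. For the converse, let $\bar x$ be the least position outside $\dn x$. If $x$ has level $\alpha\in J$, this is the other position on that level; otherwise it is $c_{\alpha+1}$. The map $x\mapsto\bar x$ is monotone and dualises labels. Complementing all labels complements a scheme, so by Lemma~\ref{morphism} the complement of $\dn x$ reduces to $\dn\bar x$.

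If $S\not\subseteq T$, there is an $x$ with $T\subseteq\dn x$ and $\bar x\in S$. Indeed, take the greatest position of $T$ if it has one, and a suitable position of level $\alpha+1$ if $T=\sE_\alpha$. So $S\le T$ would give a reduction $g$ of the complement of $\dn x$ to $\dn x$.

Build a play $w$ as follows. Begin with any move at $x$. At each step, append the first move of $g(w)$ not yet copied, provided the part of $w$ built so far determines it. Otherwise, stay at the current position and play the least letter of its label. By continuity every move of $g(w)$ is eventually copied, and the extra moves do not change the $\limsup$. Thus $w$ is won iff $g(w)$ is won, a contradiction.
\end{proof}

\section{Closure Properties}\label{s:clo}

We show that, up to $\equiv$, the canonical schemes are effectively closed under binary joins and the three other operations. The join of two canonical schemes is equivalent to their union, which is canonical.

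\begin{lem}\label{prefix}
Let $S$ be canonical of level $\alpha$, and let $H$ have width $k$. If $S$ has a greatest position whose index is $\ge H$, then $H\tr S\equiv S$. Otherwise $H\tr S\equiv\dn x$, where $x$ is the position of level $\alpha+\theta_k$ labelled $H$.
\end{lem}

\begin{proof}
In the first case send the new position to the greatest position of $S$; the converse is an inclusion.

In the second case $x$ exists. Indeed, $\alpha+\theta_k\in J$ unless $k=0$ and $\alpha\notin J$, and then $c_\alpha$ has the label $\overline H$ and $c_{\alpha+1}$ has the label $H$. Both morphisms are the identity on $S$. One sends the new position to $x$. The other sends all of $\dn x\setminus S$ to the new position, so we must check that these positions have labels $\le H$. Strictly between the levels $\alpha$ and $\alpha+\theta_k$, all widths are less than $k$. A position of level $\alpha$ outside $S$ has a label $\overline{H'}$, where $H'\not\ge H$ labels the greatest position of $S$. Hence $\overline{H'}\le H$.
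\end{proof}

In particular, let $x\ne c_1,d_1$ be a position labelled $H$ whose level has last term $\theta_k$. Write this level as $\alpha+\theta_k$ with the least possible $\alpha>0$, and let $S^-$ consist of all positions of level at most $\alpha$. The second case of the lemma applies, so
\begin{equation}\label{split}
\dn x\equiv H\tr S^-,\qquad S^-\subsetneq\dn x .
\end{equation}
Levels with last term in $\Gamma$ are handled by the next lemma.

\begin{lem}[Rounding Lemma]\label{round}
Let $\gamma\in\Gamma$, let $\mu$ be a multiple of $\gamma$, possibly $0$, and let $S$ be canonical with level in $[\mu,\mu+\gamma)$. Then
\[
\sC_\gamma\times S\equiv
\begin{cases}
\sC_{\mu+\gamma}&\text{if }c_{\mu+1}\in S,\\
S&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
A \emph{block} is the set of positions with levels strictly between two consecutive multiples $\nu$ and $\nu+\gamma$ of $\gamma$. We first construct a morphism
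\[
g\colon(\sC_\gamma\setminus\{c_\gamma\})\times N\to N
\]
such that $g(z,y)$ lies in the block of $y$, and equals $y$ if $y$ is in no block.

Suppose $y$ is in no block. If $\gamma\ge\omega^{\omega\cdot2}$, then $h(y)$ is empty. If $\gamma<\omega^\omega$, then $h(z)$ is full or empty, and $h(y)$ is not full. Either way $h(z)\times h(y)\le h(y)$, as required.

Now let $z$ have level $\xi$ and $y$ have level $\nu+\eta$, with $0<\eta<\gamma$. Let $\zeta$ be the natural sum of $\xi$ and $\eta$, obtained by adding the coefficients of their normal forms. It is less than $\gamma$ and strictly increasing in both arguments.
\begin{itemize}
\item If $\gamma<\omega^\omega$, then $h(z)\times h(y)$ is full or empty. Let $g(z,y)$ be a position with an equivalent label on level $\nu+2\cdot\zeta+1$ or $\nu+2\cdot\zeta+2$.
\item If $\gamma\ge\omega^{\omega\cdot2}$, write $\zeta=\omega^{\omega\cdot2}\zeta'+\zeta''$ with $\zeta''<\theta_n$ and $n$ least. Both labels have width at most $n$. By Lemma~\ref{parity} we may take $g(z,y)=c_\beta$, where $\beta=\nu+\omega^{\omega\cdot2}\zeta'+\theta_{2n+1}$.
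\end{itemize}
The map $g$ preserves each block and is monotone on it, so it is monotone.

\emph{Case $c_{\mu+1}\notin S$.} The morphism $y\mapsto(c_1,y)$ gives $S\le\sC_\gamma\times S$. For the converse we may assume, by distributivity, that $S=\dn x$. Then $x$ has level $\mu$ or is $d_{\mu+1}$. In both cases $h(z)\times h(x)\le h(x)$ for $z<c_\gamma$, and the empty language reduces to $h(x)$. So we obtain a morphism $\sC_\gamma\times S\to S$ by sending $(z,y)$ to $x$ if $z=c_\gamma$ or $y=x$, and to $g(z,y)$ otherwise.

\emph{Case $c_{\mu+1}\in S$.} The first case, applied to $\sC_{\mu+\gamma}$, gives $\sC_\gamma\times S\le\sC_\gamma\times\sC_{\mu+\gamma}\equiv\sC_{\mu+\gamma}$. For the converse, send a position $y$ of level at most $\mu$ to $(c_1,y)$. Send a position $y$ of level $\mu+\xi$, where $0<\xi\le\gamma$, to $(y',c_{\mu+1})$, where $y'$ has level $1+\xi$ and the same label as $y$. Such a $y'$ exists: finite levels carry both labels of width $0$, and for infinite $\xi$ the levels $\mu+\xi$ and $1+\xi=\xi$ carry the same labels. Since $y'>c_1$, this is a morphism $\sC_{\mu+\gamma}\to\sC_\gamma\times S$.
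\end{proof}

\begin{lem}\label{product}
For canonical $S,T$ one can compute a canonical scheme equivalent to $S\times T$.
\end{lem}

\begin{proof}
We use recursion on the pair $(S,T)$ ordered by inclusion, which is well founded. We have $\sC_1\times T\equiv T$ and $\sD_1\times T\equiv\sD_1$, and for $S=\sE_\alpha$ we use distributivity. If the level of $S$ has last term $\gamma\in\Gamma$, then $S=\sC_{\mu+\gamma}$ for a multiple $\mu$ of $\gamma$. By Lemma~\ref{round},
\[
S\times T\equiv\sC_\gamma\times(\sC_{\mu+1}\times T),
\]
which is computed by recursion and Lemma~\ref{round} again. The same cases for $T$ are symmetric. Otherwise \eqref{split} gives $S\equiv H\tr S^-$ and $T\equiv H'\tr T^-$. Below its greatest position, the product of these two schemes is a union of two downward closed sets. Thus
\[
S\times T\equiv(H\wedge H')\tr\bigl((S^-\times T)\sqcup(S\times T^-)\bigr),
\]
and we finish by recursion and Lemma~\ref{prefix}.
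\end{proof}

\begin{lem}\label{star}
Let $T$ be canonical of level $\alpha$.
\begin{enumerate}[\upshape(1)]
\item If $T\subseteq\sD_3$, or if $\alpha\ge\theta_1$ and $T\subseteq\sD_{\theta_2}$, then $T^n\equiv T^{n+1}$ for some $n$, and hence $T^\star\equiv[1,1]\tr T^n$.
\item Otherwise $T^\star\equiv\sC_\gamma$, where $\gamma$ is the least element of $\Gamma$ with $\gamma\ge\alpha$.
\end{enumerate}
In both cases a canonical scheme equivalent to $T^\star$ can be computed.
\end{lem}

\begin{proof}
(1) By Lemma~\ref{prefix}, $\sD_3$ is equivalent to the chain $[1,1]\tr([0,0]\tr\sD_1)$. Map a pair of its positions to the bottom if either is the bottom, and to their maximum otherwise. This morphism shows $(\sD_3)^2\le\sD_3$. So for $T\subseteq\sD_3$ the nondecreasing sequence $T^n$ ranges over finitely many degrees.

In the other case, by \eqref{flowers}, $T$ is equivalent to $P_{0,1}$ or $P_{1,2}$, or lies between their join and $P_{1,3}$. Lemma~\ref{parity} gives $T^2\equiv T^3$. A suitable $n$ is always found by Lemma~\ref{product}.

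(2) We have $T\subseteq\sC_\gamma$, and $(\sC_\gamma)^2\equiv\sC_\gamma$ by Lemma~\ref{round}. Hence $T^\star\le[1,1]\tr\sC_\gamma\equiv\sC_\gamma$. Conversely, $\sC_\gamma\equiv[1,1]\tr\bigsqcup_{z<c_\gamma}\dn z$, so it suffices to reduce canonical schemes of levels cofinal in $\gamma$ to powers of $T$.

If $\gamma=\omega$, then $T\supseteq\sC_3$. The scheme $\sC_3\times\sC_n$ contains $(c_3,c_n)>(d_2,c_n)$ above $\{c_1\}\times\sC_n$, so it is at least $[0,0]\tr([1,1]\tr\sC_n)\equiv\sC_{n+2}$. Thus $T^n\ge\sC_{2n+1}$.

If $\gamma=\omega^{\omega\cdot2}$, then $T\supseteq\sC_{\theta_2}$, and $T^n\ge\sC_{\theta_{2n}}$ by \eqref{clip} and \eqref{flowers}.

Otherwise $\gamma=\delta\omega$ with $\delta\in\Gamma$, and $T\supseteq\sC_{\delta+1}$. By Lemmas~\ref{round} and~\ref{prefix},
\[
\sC_{\delta+1}\times\sC_{\delta n+1}\ \ge\ [0,0]\tr(\sC_\delta\times\sC_{\delta n+1})\ \equiv\ \sC_{\delta(n+1)+1},
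\]
so $T^n\ge\sC_{\delta n+1}$.
\end{proof}

\section{Canonical Automata}\label{s:aut}

\begin{prop}\label{realise}
For every canonical scheme one can construct a deterministic automaton with an equivalent language.
\end{prop}

\begin{proof}
The schemes $\sC_1$ and $\sD_1$ are given by $\top$ and $\bot$. Every other canonical scheme is obtained from smaller ones by one operation. We use $\sE_\alpha\equiv\sC_\alpha\sqcup\sD_\alpha$, formula \eqref{split}, the equivalence $\sC_{\mu+\gamma}\equiv\sC_\gamma\times\sC_{\mu+1}$ for positive multiples $\mu$ of $\gamma\in\Gamma$, and
\[
\sC_\omega\equiv(\sC_3)^\star,\qquad
\sC_{\omega^{\omega\cdot2}}\equiv(\sC_{\theta_2})^\star,\qquad
\sC_{\delta\omega}\equiv(\sC_{\delta+1})^\star\quad(\delta\in\Gamma).
\]
So it is enough to realise the operations. The degree of an automaton depends only on its ranks and on the pairs of targets available at each state, because a tree with a given run can be chosen letter by letter. We may thus use one large alphabet in which surplus letters repeat transitions. Given $L=L_p$ and $M=L_{p'}$, add new states with the following pairs of targets, and make one of them initial:
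\[
\begin{array}{lll}
L\sqcup M: & s\to(p,\top),\ (p',\top);\\
L\times M: & s\to(p,p');\\
H\tr L: & s_i\to(s_j,\top),\ (p,\top) & \text{for }i,j\in H,\text{ with }s_i\text{ of rank }i;\\
L^\star: & s\to(s,p),\ (p,\top) & \text{with }s\text{ of rank }1.
\end{array}
\]
The first three equivalences are immediate. In the last automaton, a run that leaves $s$ by its $n$th transition checks $n$ subtrees for membership in $L$, and a run that never leaves $s$ is rejecting. This gives a reduction to $L^\star$. For the converse we may assume $L\neq\emptyset$. Stay in $s$, filling the right subtrees with a fixed tree of $L$, until the input selects $L^n$. Then produce $n$ further copies of $p$, leaving $s$ with the last one, and copy the input there.
\end{proof}

For $\alpha<\omega^{\omega\cdot3}$, let $C_\alpha,D_\alpha,E_\alpha$ be the automata obtained from $\sC_\alpha,\sD_\alpha,\sE_\alpha$.

\section{Hard Automata}\label{s:hard}

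We describe reductions to $L_q$ by moving \emph{tokens}. The initial token is at the root, in state $q$. Moving a token along an edge $(p,\sigma,d)$ labels its node with $\sigma$ and takes it to child $d$. The other child either receives a new token or is filled with a fixed tree accepted from its state. (If both children are in $\bot$, any filling will do.) To \emph{retire} a token is to fill its own subtree in this way.

A token that uses an edge can thus send a new token to any state replicated by that edge. A token \emph{plays} a sequence in a flower by going round $\lambda_j$ for each letter $j$. After a shift of letters, it can play sequences over any $H\le H_X$ in a component $X$. Our constructions have at most three generations of tokens. Hence, if every token is retired or moves forever, the resulting tree is accepted iff all tokens that move forever follow accepting paths.

Call a run \emph{fair} if none of its paths has rank $1$ from some point on. Accepting runs are fair. By K\"onig's lemma, a run is fair iff for every $m$ there is an $n$ such that every path has a rank other than $1$ between the depths $m$ and $n$. So fairness is a $\Pi^0_2$ condition.

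Let $U$ be the set of sequences of natural numbers whose $\limsup$ is finite and even. The conditions $\limsup\ge k$, for $k\le\infty$, are $\Pi^0_2$, so $U\in\Delta^0_3$. Forgetting positions reduces every canonical scheme to $U$. The inequality is strict by Proposition~\ref{order}, since each canonical scheme is contained in a larger one.

Consider two decidable properties of an automaton $A$.
\begin{enumerate}[(A)]
\item An edge on an accepting loop replicates a component of index $\ge[0,1]$.
\item An edge of a component that contains an accepting loop replicates a component of index $\ge[0,2]$.
\end{enumerate}

\begin{prop}\label{hard}
\begin{enumerate}[\upshape(1)]
\item If {\upshape(A)} holds, then $L(A)$ is $\Pi^0_3$-hard.
\item If {\upshape(A)} fails, then $L(A)\le U$.
\item If {\upshape(A)} fails and {\upshape(B)} holds, then $L(A)\equiv U$.
\end{enumerate}
\end{prop}

\begin{proof}
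(1) The initial token circles the accepting loop and sends infinitely many tokens to the replicated component. The $n$th of them plays the $n$th coordinate of the input. This reduces $(P_{0,1})^\omega$ to $L(A)$.

(2) We use the colouring from \cite{murlak}. A state is \emph{blue} if it is $\bot$ or is replicated by an edge on an accepting loop, and \emph{red} otherwise. Successors of blue states are blue. As (A) fails, blue components have index $[0,0]$, $[1,1]$ or $[1,2]$. So in a fair run every path that meets a blue state is accepting.

A \emph{fork} is a node with two red children. Neither edge leaving a fork lies on an accepting loop, so an accepting path contains finitely many forks. An accepting run also has finitely many. Otherwise K\"onig's lemma gives a path with infinitely many forks below each of its nodes. This path is red, so after its last fork all subtrees branching off it are blue, a contradiction.

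From each node consider the path that turns left when the left child is red, and right otherwise. Let $M_n$ be the set of trees whose run is fair and in which these paths from all nodes of depth $n$ are accepting. Then $M_n$ reduces to a finite product of languages $P_H$, so $M_n\le U$ by Lemma~\ref{parity}. If there is no fork at depth $n$ or more, the chosen paths include all infinite red paths, so the tree is in $M_n$ iff it is in $L(A)$.

To reduce $L(A)$ to $U$, begin with the reduction for $M_0$. Whenever a fork is found at a new depth $n$, write $n$ and start the reduction for $M_{n+1}$ from the beginning of the input. With finitely many forks the last reduction gives the right answer. With infinitely many, the tree is rejected and the output is unbounded.

(3) Let $e$ be the edge in (B). As (A) fails, $e$ lies on no accepting loop. We reduce $U$ to $L(A)$. The initial token circles an accepting loop in the component of $e$. For each $i$, when the input first exceeds $2i$, it makes a detour through $e$ and sends a token to the replicated component. That token plays the image under $\tau_i$ of the rest of the input. If the input is unbounded, the initial token uses $e$ infinitely often and the tree is rejected. Otherwise its path is accepting, and the other paths are all accepting iff the $\limsup$ is even.
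\end{proof}

Let $f_H$ be a state of the automaton with states $s_i$ of rank $i$ and transitions $s_i\to(s_j,\top)$, for $i,j\in H$. Then $L_{f_H}\equiv P_H$. We can now define the three remaining automata.
\begin{itemize}
\item $C_{\omega^{\omega\cdot3}}$ starts in $r_0$ and has states $r_0,r_1$ of ranks $0,1$, with transitions $r_i\to(r_0,\top),(r_1,f_{[0,2]})$. It satisfies (B) but not (A), so its language is equivalent to $U$.
\item $C_{\omega^{\omega\cdot3}+1}$ starts in a state $r$ of rank $0$ with the transition $r\to(r,f_{[0,1]})$. Its language is equivalent to $(P_{0,1})^\omega$, hence $\Pi^0_3$-complete.
\item $C_{\omega^{\omega\cdot3}+2}$ is any deterministic automaton with a $\Pi^1_1$-complete language.
\end{itemize}
These three degrees increase strictly and lie strictly above all canonical schemes. Together with Proposition~\ref{order}, this proves Theorem~\ref{main}(1).

\section{Completeness}\label{s:comp}

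Let $A$ satisfy neither (A) nor (B). Fix a component $X$ and a state $q\in X$. Let $Z$ be the set of states replicated by the edges of $X$. It is closed under successors, and it may contain $X$.

In a run from $q$, the nodes with states in $X$ are closed under taking ancestors. A \emph{spine} is a finite or infinite path of such nodes starting at the root. All nodes in subtrees branching off a spine have states in $Z$. Call a depth \emph{live} if some state of $X$ occurs at that depth and $\bot$ does not. A run is live if all depths are. A live run has an infinite spine, by K\"onig's lemma.

The next lemma says that on live runs $L_q$ behaves as a single parity condition.

\begin{lem}\label{head}
One can compute an index $H$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item There is a reduction of $P_H$ to $L_q$ by tokens that never enter $\bot$, in which the initial token moves forever within $X$.
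\item There is a procedure that writes a letter of $H$ for each live depth, so that a live run is accepting iff the output is in $P_H$.
\item If $H=[0,0]$, there is no rejecting loop in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
If $X$ has no accepting loop, every live run is rejecting and $H=[1,1]$ will do. So assume that $X$ has an accepting loop. As (B) fails, the components in $Z$ have indices among $[0,0]$, $[1,1]$, $[0,1]$, $[1,2]$, $[1,3]$. Consider the following condition.
\begin{enumerate}
\item[(W)] Some component in $Z$ has index $[1,2]$ or $[1,3]$, or some edge of rank $0$, belonging to $X$ or to a component in $Z$, replicates a rejecting loop.
\end{enumerate}
If $H_X=[0,\kappa]$ and (W) holds, put $H=[1,\kappa+2]$. Otherwise put $H=H_X$. Thus $\min H=0$ implies that (W) fails. This gives (3), since for $H=[0,0]$ all edges of $X$ have rank $0$.

\smallskip
\emph{Proof of} (1). If $H=H_X$, the initial token plays the input in a flower of $X$. Otherwise it plays $\max(i-2,0)$ for each input letter $i$. It then remains to produce a rejecting path exactly when the input is eventually $1$.

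If $Z$ contains a component of index $[1,2]$ or $[1,3]$, send a token there and let it play $\min(i,2)$. Otherwise, let $e$ be the edge in (W) and $\ell$ the rejecting loop it replicates. Arrange that $e$ is traversed for every input letter: use a flower through $e$ if $e$ belongs to $X$, and otherwise send a token to circle a $0$-loop through $e$. Keep one token circling $\ell$. On each letter $i>1$, retire it and replace it with a fresh token obtained from $e$.

\smallskip
\emph{Proof of} (2). Let $m=\max H$. Call a component in $Z$ \emph{heavy} if its index is $[0,1]$ or $[1,3]$. If there is one, then $m$ is odd; otherwise every edge of $X$ would lie on an accepting loop, giving (A). Change the ranks in three steps.
\begin{itemize}
\item If $\min H=1$, add $2$ to all ranks in each component whose index starts at $0$.
\item In each heavy component, raise the highest rank to $m$.
\item Give the rank $\min H$ to all edges that lie on no loop and do not lead to $\bot$.
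\end{itemize}
The second step lowers nothing. If $\min H=1$, the rank in question is $3$, and $m\ge3$ because $H$ contains an even number. If $\min H=0$, it is $1$, because (W) fails. So the accepting loops are preserved. A component in $Z$ now has one of the following sets of ranks, where the sets written with $m$ belong to heavy components:
\begin{equation}\label{ranks}
\begin{array}{ll}
\{0\},\ \{1\},\ \{0,m\}&\text{if }\min H=0,\\
\{2\},\ \{1\},\ \{1,2\},\ \{2,m\},\ \{1,2,m\}&\text{if }\min H=1.
\end{array}
\end{equation}
Down to any live depth, an edge off a spine reaching that depth either lies on no loop or belongs to a component in $Z$. In view of (3), all ranks seen there belong to $H$.

Take a live run, fix an infinite spine, and let $j$ be the highest rank that occurs infinitely often in the whole run. We claim that
\begin{equation}\label{claim}
\text{the run is accepting}\iff\text{it is fair and $j$ is even.}
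\end{equation}

Suppose that the run is accepting, hence fair, but $j$ is odd. By K\"onig's lemma some path has infinitely many edges of rank $j$ below each of its nodes. The edges it uses infinitely often form an accepting loop $\lambda$, in $X$ or in $Z$, whose ranks are below $j$. So an edge of $\lambda$ replicates the target of an edge of rank $j$. Since $j>\min H$, the latter edge belongs to a component $Y$, and $Y\subseteq Z$. If $j\ge3$, then $Y$ is heavy and (A) holds. If $j=1$, then $\lambda$ is a $0$-loop, so $\min H=0$. But $Y$ contains a rejecting loop, so (W) holds. Both cases are impossible.

Conversely, suppose that the run is fair and $j$ is even, but some path has an odd $\limsup$ $i<j$. By \eqref{ranks} and fairness, a rejecting path that ends in a component in $Z$ sees the rank $m$ infinitely often, with $m$ odd. This would force $j=m$. So the path is the spine, and the even rank $j>i$ occurs off it. By \eqref{ranks}, $j=2$ and $\min H=1$. Then the spine eventually has only rank $1$, contrary to fairness. This proves \eqref{claim}.

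The procedure uses breakpoints in the manner of \cite{mh}. Cut the run into consecutive horizontal strips, closing a strip as soon as every path has seen in it a rank other than $1$. At a depth that closes a strip, write the highest rank in that strip. At other depths write $1$, and at the root write $\min H$. If the run is not fair, the output is eventually $1$. If it is fair, every strip is closed. A strip of height greater than one contains the rank $1$, so the output then has $\limsup$ equal to $j$. Now apply \eqref{claim}.
\end{proof}

An \emph{exit pair} is the pair of targets $(p,p')$ of a transition from a state of $X$, with $p,p'\notin X$. Put
\[
B=P_{0,0}\sqcup\bigsqcup_{(p,p')\text{ exit pair}}(L_p\times L_{p'}),\qquad
R=P_{0,0}\sqcup\bigsqcup_{p\in Z\setminus X}L_p .
\]

\begin{prop}\label{formula}
With $H$ as in Lemma~\ref{head},
\[
L_q\equiv H\tr\bigsqcup_{n\ge1}(B\times R^n).
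\]
\end{prop}

\begin{proof}
By distributivity, the join is a join of products. Each product consists of the two languages of at most one exit pair, finitely many languages $L_p$ with $p\in Z\setminus X$, and irrelevant factors $P_{0,0}$. All such products occur.

To reduce $L_q$ to the right-hand side, follow Lemma~\ref{head}(2) while the depths are live. At the first depth that is not live, write $\#$. If no state of $X$ occurs there, take a spine ending at the previous depth. The children of its last node carry an exit pair, and all other nodes at the current depth carry states of $Z\setminus X$. Select the corresponding product and copy the subtrees. If a state of $X$ does occur, then $\bot$ occurs off a spine. So $\bot\in Z$ and the tree is rejected, and we continue with a word outside $B\times R$.

For the converse, follow Lemma~\ref{head}(1) until the input shows $\#$ and selects a product. Then retire all tokens but the initial one. Since $X$ is strongly connected, this token can walk through $X$ and send a new token to $p$ for each factor $L_p$ coming from $R$. After that it takes the transition to the selected exit pair, or is retired if there is none. Copy the input trees below the nodes so reached. The resulting tree is accepted iff they all are.
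\end{proof}

\begin{thm}\label{complete}
If $A$ satisfies neither {\upshape(A)} nor {\upshape(B)}, then for every state $q$ one can compute a canonical scheme equivalent to $L_q$.
\end{thm}

\begin{proof}
We use induction on the number of states reachable from $q$, together with the closure properties of Sect.~\ref{s:clo}. We have $L_\bot\equiv\sD_1$. If $q\ne\bot$ lies on no loop, then $L_q$ is equivalent to the join of the products $L_p\times L_{p'}$ over the transitions from $q$.

Otherwise apply Proposition~\ref{formula}. By induction we may replace $B$ and $R$ with canonical schemes. The scheme $B\times R^\star$ consists of $\bigsqcup_n(B\times R^n)$ and an upward closed set of positions with empty labels. If $H\ne[0,0]$, a morphism may send all these positions to one labelled $H$. Therefore
\[
L_q\equiv H\tr(B\times R^\star).
\]
If $H=[0,0]$, then by Lemma~\ref{head}(3) each $L_p$ with $p\in Z$ is the closed set of trees whose run avoids $\bot$. So $R\le[0,0]\tr\sD_1\equiv\sC_2\subseteq\sD_3$. By Lemma~\ref{star}(1) the powers of $R$ stabilise at a computable $n$, and $L_q\equiv H\tr(B\times R^n)$.
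\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\upshape(2)}]
If (A) holds, then $L(A)$ is $\Pi^0_3$-hard, and Theorem~\ref{gapthm} decides between $C_{\omega^{\omega\cdot3}+1}$ and $C_{\omega^{\omega\cdot3}+2}$. If (A) fails and (B) holds, the answer is $C_{\omega^{\omega\cdot3}}$ by Proposition~\ref{hard}. Otherwise it is given by Theorem~\ref{complete}. Uniqueness follows from part~(1).
\end{proof}

We have not tried to optimise this algorithm. The running time stated in a corollary in \cite{murlak} is not part of Theorem~\ref{main}, and we make no claim about it.

\end{document}
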